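\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerhyp}{Assumption}
\newenvironment{hyp}[1]{\renewcommand\theinnerhyp{#1}\innerhyp}{\endinnerhyp}

\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Kbf}{\mathbf{K}}
\newcommand{\Khat}{\widehat{\mathbf{K}}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\pen}{pen}

\title{A short proof of the oracle inequalities for penalized log-likelihood with non-stationary data}
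\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the Kullback-Leibler oracle inequalities of Aubert, Lehéricy and Reynaud-Bouret for penalized maximum likelihood with dependent, non-stationary data. It consists of one inequality between real numbers, one net per model and Markov's inequality, and it treats the bounded and the unbounded case together. It also yields smaller penalties and residual terms, with explicit constants, and needs one assumption fewer.
\end{abstract}

\section{Introduction}

Since the work of Akaike \cite{akaike}, the usual way to choose among parametric models has been to penalize the maximal log-likelihood of each model in proportion to its dimension. For independent observations, oracle inequalities justify this practice non-asymptotically \cite{BBM,castellan,massart}. Similar guarantees exist for some classes of dependent processes, for instance hidden Markov models under mixing conditions \cite{lehericy}.

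Aubert, Lehéricy and Reynaud-Bouret \cite{ALR} removed all conditions of independence, stationarity and mixing. They measure the error by the average of the conditional Kullback-Leibler divergences along the trajectory, and they prove an oracle inequality whose leading constant is arbitrarily close to one. It comes in a bounded version (their Theorem~1) and an unbounded version (their Theorem~3), and it has since been applied to behavioral learning data \cite{AKLMR}. Their proof, the only one we know of, rests on a general inequality for suprema of stochastically normalized processes, established in a separate article \cite{AL}. To apply it, they construct two random distances, solve a fixed point equation in each model, and compare the bracket of a martingale with the loss by way of the Hellinger distance.

This note proves both versions without any of these steps. To each point of a net of a model we attach a product of random variables with conditional mean at most one. On the event where the parameterization is Lipschitz, this product bounds the deviation of the log-likelihood at every nearby parameter. Markov's inequality and a union bound finish the proof. Products of this kind are a classical tool \cite{BC,WS,vdG,zhang06}, and Section~\ref{sec:why} details what we borrow. No result from the literature is invoked in the proof.

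Section~\ref{sec:frame} recalls the setting. Section~\ref{sec:main} states the oracle inequalities, recovers those of \cite{ALR}, and discusses the method. Section~\ref{sec:appli} revisits two examples. The proofs are in the appendices.

\section{Framework and notation}\label{sec:frame}

The setting is that of \cite{ALR}. Let $n\geq2$ and $[n]=\{1,\dots,n\}$. The process $(X_t)_{t\in[n]}$ takes its values in a Polish space $\Xcal$ with a reference measure $\mu$, and is adapted to a filtration $(\Fcal_t)_{0\leq t\leq n}$. Given $\Fcal_{t-1}$, the variable $X_t$ has density $p^\star_t$ with respect to $\mu$.

A random function $f_t$ on $\Xcal$ is \emph{predictable} if $(\omega,\xi)\mapsto f_t(\xi)$ is measurable for the product of $\Fcal_{t-1}$ and the Borel $\sigma$-algebra. We write $P_t$ for the random probability measure $p^\star_t\,d\mu$, so that $P_tf_t=\int f_t\,p_t^\star\,d\mu$ is a version of $\Ebb[f_t(X_t)\,|\,\Fcal_{t-1}]$.

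\subsection{Models and penalized log-likelihood}

Let $\Mcal$ be a countable set. For $m\in\Mcal$ and $\theta\in\Theta_m\subset\Rbb^{D_m}$, let $p^m_\theta=(p^m_{\theta,t})_{t\in[n]}$ be a sequence of predictable probability densities. Given a penalty $\pen:\Mcal\to\Rbb_+$, the estimator is $\tilde p=p^{\hat m}_{\hat\theta}$, where $(\hat m,\hat\theta)$ minimizes
\[
-\frac1n\sum_{t=1}^n\log p^m_{\theta,t}(X_t)+\pen(m)
\]
over $m\in\Mcal$ and $\theta\in\Theta_m$. As in \cite{ALR}, a minimizer is supposed to exist.

\subsection{Stochastic loss function}

Let $g^m_{\theta,t}=\log(p^\star_t/p^m_{\theta,t})$. The loss and its empirical counterpart are
\[
\Kbf_n(p^m_\theta)=\frac1n\sum_{t=1}^nP_t\,g^m_{\theta,t}
\qquad\text{and}\qquad
\Khat_n(p^m_\theta)=\frac1n\sum_{t=1}^ng^m_{\theta,t}(X_t).
\]
The first is a random average of Kullback-Leibler divergences. The second differs from the normalized negative log-likelihood by a term that depends on neither $m$ nor $\theta$. Hence
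\begin{equation}\label{eq:basic}
\Khat_n(\tilde p)+\pen(\hat m)\leq\Khat_n(p^m_\theta)+\pen(m)\qquad\text{for all }m\in\Mcal,\ \theta\in\Theta_m.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Assumptions}

We keep the labels of \cite{ALR}. The first two assumptions concern the size of the log-likelihood ratios.

\begin{hyp}{1}\label{h1}
For some $\varepsilon\in(0,e^{-1})$, almost surely, $p^\star_t(X_t)$ and $p^m_{\theta,t}(X_t)$ belong to $[\varepsilon,\varepsilon^{-1}]$ for all $t$, $m$ and $\theta\in\Theta_m$.
\end{hyp}

\begin{hyp}{1bis}\label{h1b}
There are constants $B_m\geq1$ such that for each $t\in[n]$, $m\in\Mcal$ and $y\geq1$,
\[
\Pbb\Big(\sup_{\theta\in\Theta_m}|g^m_{\theta,t}(X_t)|>B_my\ \Big|\ \Fcal_{t-1}\Big)\leq e^{-y}\quad\text{a.s.}
\]
\end{hyp}

The condition printed in \cite{ALR} bounds the probability of a larger event, so it implies this one.

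The next two assumptions concern the parameterization. In both, $\|\cdot\|_m$ is a norm on $\Rbb^{D_m}$, the diameter of $\Theta_m$ for this norm is at most $M_m$, and $L_m$, $M_m$ are finite positive constants with $L_mM_m\geq1$.

\begin{hyp}{2}\label{h2}
Almost surely, for all $t$, $m$ and $\delta,\theta\in\Theta_m$,
\[
|g^m_{\delta,t}(X_t)-g^m_{\theta,t}(X_t)|\leq L_m\|\delta-\theta\|_m .
\]
\end{hyp}

\begin{hyp}{2bis}\label{h2b}
With probability at least $1-n^{-1}$, for all $t$, $m$ and $\delta,\theta\in\Theta_m$,
\[
|g^m_{\delta,t}(X_t)-g^m_{\theta,t}(X_t)|\leq L_m\|\delta-\theta\|_m\log n .
\]
\end{hyp}

Following \cite{ALR}, we take the suprema and the conditions over $\Theta_m$ in these assumptions to be measurable, that is, predictable as functions of the value of $X_t$. This is automatic when the densities are continuous in $\theta$. Assumption~3 of \cite{ALR}, on suprema over $\Xcal$, is not needed.

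Finally, as in \cite{BBM}, we fix weights $w_m\geq0$ such that
\[
\Sigma=\sum_{m\in\Mcal}e^{-w_m}<+\infty .
\]
The results of \cite{ALR} correspond to $w_m=D_m$.

\subsection{Oracle inequality, bounded case}

\begin{theorem}\label{th:b}
Suppose that Assumptions~\ref{h1} and~\ref{h2} hold. Let $\kappa\in(0,1]$ and suppose that for all $m\in\Mcal$,
\[
\pen(m)\geq\frac{4\log(\varepsilon^{-1})}{\kappa n}\Big(D_m\log(1+2nL_mM_m)+w_m\Big).
\]
Then for all $x\geq0$, with probability at least $1-6\Sigma e^{-x}$,
\[
(1-\kappa)\Kbf_n(\tilde p)\leq\inf_{m\in\Mcal}\Big((1+\kappa)\inf_{\theta\in\Theta_m}\Kbf_n(p^m_\theta)+2\pen(m)\Big)+\frac{8\log(\varepsilon^{-1})}{\kappa}\,\frac xn .
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:th}.
\end{proof}

The Lipschitz constants enter the penalty only through a logarithm, whereas they enter quadratically in \cite{ALR}. The residual term does not involve $\hat m$, so the bound in expectation requires no uniform control of $L_mM_m$.

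\begin{corollary}\label{cor:b}
In the setting of Theorem~\ref{th:b},
\[
(1-\kappa)\Ebb[\Kbf_n(\tilde p)]\leq\Ebb\Big[\inf_{m\in\Mcal}\Big((1+\kappa)\inf_{\theta\in\Theta_m}\Kbf_n(p^m_\theta)+2\pen(m)\Big)\Big]+\frac{48\,\Sigma\log(\varepsilon^{-1})}{\kappa n}.
\]
\end{corollary}

\subsection{Oracle inequality, unbounded case}

\begin{theorem}\label{th:u}
Suppose that Assumptions~\ref{h1b} and~\ref{h2b} hold. Let $\kappa\in(0,1]$ and suppose that for all $m\in\Mcal$,
\[
\pen(m)\geq\frac{12B_m\log n}{\kappa n}\Big(D_m\log(1+2nL_mM_m\log n)+w_m\Big).
\]
Then for all $x\geq0$, with probability at least $1-n^{-1}-6\Sigma e^{-x}$,
\[
(1-\kappa)\Kbf_n(\tilde p)\leq\inf_{m\in\Mcal}\Big((1+\kappa)\inf_{\theta\in\Theta_m}\Kbf_n(p^m_\theta)+2\pen(m)+\frac{12(B_m+B_{\hat m})\log n}{\kappa}\,\frac xn\Big).
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:th}.
\end{proof}

For fixed $B_m$, $L_m$ and $M_m$, and with $w_m=D_m$, the penalty is of order $(\log n)^2D_m/n$, to be compared with $(\log n)^{11/2}D_m/n$ in \cite{ALR}.

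\begin{corollary}\label{cor:u}
In the setting of Theorem~\ref{th:u}, if $B=\sup_mB_m$ is finite, then
\[
(1-\kappa)\Ebb[\Kbf_n(\tilde p)]\leq\Ebb\Big[\inf_{m\in\Mcal}\Big((1+\kappa)\inf_{\theta\in\Theta_m}\Kbf_n(p^m_\theta)+2\pen(m)\Big)\Big]+\frac{144\,\Sigma B\log n}{\kappa n}+\frac{2B}{n}.
\]
\end{corollary}

\subsection{The original statements}

The next corollary is Theorems~1 and~3 of \cite{ALR}, with the values $C=36$ and $C'=12$ for their numerical constants. It is proved in Appendix~\ref{app:cor}, together with Corollaries~\ref{cor:b} and~\ref{cor:u}.

\begin{corollary}\label{cor:orig}
Under Assumptions~\ref{h1} and~\ref{h2}, let $\rho_n=1$, $q_n=0$,
\[
A_m=L_mM_m+2\log(\varepsilon^{-1})\quad\text{and}\quad R_m=A_m\log(\varepsilon^{-1})^{3/2}\log(nA_m)^2 .
\]
Under Assumptions~\ref{h1b} and~\ref{h2b}, let $\rho_n=\log n$, $q_n=2n^{-1}$,
\[
A_m=L_mM_m+B_m\quad\text{and}\quad R_m=A_mB_m^{3/2}\log(nA_m)^2(\log n)^{5/2}.
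\]
In either case, let $\kappa\in(0,1]$, and suppose that $\Sigma'=\sum_m\log(A_m)e^{-D_m}$ is finite and that
\[
\pen(m)\geq\frac{36}{\kappa}\,\rho_nA_mR_m\frac{D_m}{n}\qquad\text{for all }m\in\Mcal .
\]
Then for all $x\geq0$, with probability at least $1-q_n-18\log(n)\Sigma'e^{-x}$,
\[
(1-\kappa)\Kbf_n(\tilde p)\leq\inf_{m\in\Mcal}\Big((1+\kappa)\inf_{\theta\in\Theta_m}\Kbf_n(p^m_\theta)+2\pen(m)+\frac{12}{\kappa}(R_m+R_{\hat m})\frac xn\Big).
\]
\end{corollary}

In \cite{ALR} the residual term is printed after the infimum although it depends on $m$. We have placed it inside, in agreement with the last display of their proof.

\subsection{Why is one net enough?}\label{sec:why}

By \eqref{eq:basic}, it suffices to bound $|\Khat_n-\Kbf_n|$ by $\kappa\Kbf_n$ plus a complexity term, uniformly over each model. We describe the ideas involved and where they come from.

\paragraph{A log-likelihood ratio controls its own fluctuations}
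A log-likelihood ratio $Z$ satisfies $\Ebb e^{-Z}\leq1$. When $Z$ is bounded or has light tails, this allows its second moment to be controlled by its mean. The fact is well known: see \cite{WS,BM98}, the study of the central and Bernstein conditions in \cite{vE,GM}, and \cite{kaji} for sharp comparisons with the Hellinger distance. Lemma~\ref{lem:one} is a version for the Laplace transform. It follows from the monotonicity of $(e^u-1-u)/u^2$, the fact that also underlies Freedman's inequality \cite{freedman}. Since the bound is expressed through the loss itself, one deterministic value of the Laplace parameter for each sign serves a whole model. The bracket of the martingale never has to be localized.

\paragraph{Likelihood ratios and finite covers}
Applying Markov's inequality to a normalized power of the likelihood ratio, over a countable family or a family of brackets, is the method of \cite{BC,WS,zhang06}. Martingale versions appear in \cite{vdG,flambe}, and \cite{zhang23} makes systematic use of one-sided brackets and of conditional Laplace transforms. Two recent works are close to ours. Huang \cite{huang} uses a supermartingale and a single net to obtain an oracle inequality along a non-stationary trajectory, for a Hellinger loss and negative binomial models. Belomestny and Morozova \cite[Appendix A.4]{BeMo} obtain a Kullback-Leibler inequality with factors $1\pm\eta$ from a bound for finite classes and a net, for a deterministic loss. In both, the net is taken in a supremum norm.

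\paragraph{Passing from the net to the model}
With a net in supremum norm, one shows that $\Khat_n$ and $\Kbf_n$ both vary little between a parameter and its nearest net point. Combined with Freedman's inequality, this would handle the bounded case. Under Assumption~\ref{h2b}, however, the Lipschitz bound holds only at the observations and only with high probability. The loss also integrates over values of $X_t$ that were not observed, and it need not even be continuous in $\theta$.

We avoid this difficulty by never comparing the loss at two parameters. At a net point $\delta$, we multiply $e^{\lambda g^m_{\delta,t}}$ by the indicator of the set where the Lipschitz bound holds, and we normalize afterwards. Inside the normalizing integral, $\delta$ can then be replaced by any nearby $\theta$, after which the indicator can be dropped. This is the sandwich \eqref{eq:sandwich}, and it is the reason why the unbounded case takes no more work than the bounded one.

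A net of mesh of order $1/n$ costs a factor $\log n$ in the penalty, so the method does not reach penalties of the order $D_m/n$ of Akaike's criterion. The penalties of \cite{ALR} already contain the square of this factor.

\section{Applications}\label{sec:appli}

Since our assumptions are implied by those of \cite{ALR}, the theorems apply wherever the latter have been checked. We mention two consequences.

\subsection{Histograms for an i.i.d.\ sample}

Let the $X_t$ be i.i.d.\ on $[0,1]$ with a density taking its values in $[\varepsilon,\varepsilon^{-1}]$. Let model $m\geq1$ consist of the histogram densities on $D_m=m$ equal intervals with heights in $[\varepsilon,\varepsilon^{-1}]$. Assumption~\ref{h2} holds for the supremum norm with $L_m=M_m=\varepsilon^{-1}$. With $w_m=m$ we have $\Sigma<1$, and Theorem~\ref{th:b} applies to
\[
\pen(m)=\frac{4\log(\varepsilon^{-1})}{\kappa}\big(1+\log(1+2n\varepsilon^{-2})\big)\frac{D_m}{n}.
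\]
This is of order $\log(n)D_m/n$, like the BIC penalty. The order obtained in \cite[Section 4.1]{ALR} is $\log(n)^2D_m/n$.

\subsection{Neuronal networks in discrete time}

In \cite[Section 4.3]{ALR}, a model is given by a nonempty subset $V$ of the finite set $F$ of observed neurons and by a maximal lag $a\geq1$. Its dimension is $a|V|$, and Assumptions~\ref{h1} and~\ref{h2} hold with constants that do not depend on the model. The authors point out that their summability condition does not accommodate all the subsets of $F$. With $w_m=|V|\log|F|+a$, we get
\[
\Sigma\leq\frac{(1+1/|F|)^{|F|}}{e-1}<2 .
\]
Theorem~\ref{th:b} therefore allows selection among all the subsets, with a penalty of order $(a|V|\log n+|V|\log|F|)/n$.

\begin{thebibliography}{99}

\bibitem{flambe}
Agarwal, A., Kakade, S., Krishnamurthy, A., and Sun, W. (2020).
FLAMBE: Structural complexity and representation learning of low rank MDPs.
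{\em Advances in Neural Information Processing Systems}, 33.

\bibitem{akaike}
Akaike, H. (1973).
Information theory and an extension of the maximum likelihood principle.
In {\em 2nd International Symposium on Information Theory}, pages 267--281.

\bibitem{AKLMR}
Aubert, J., K\"ohler, L., Leh\'ericy, L., Mezzadri, G., and Reynaud-Bouret, P. (2025).
Model selection for behavioral learning data and applications to contextual bandits.
{\em AISTATS 2025}. arXiv:2502.13186.

\bibitem{AL}
Aubert, J. and Leh\'ericy, L. (2024).
Exponential inequalities for suprema of processes with stochastic normalization.
Preprint, hal-04526484.

\bibitem{ALR}
Aubert, J., Leh\'ericy, L., and Reynaud-Bouret, P. (2024).
General oracle inequalities for a penalized log-likelihood criterion based on non-stationary data.
arXiv:2405.10582.

\bibitem{BBM}
Barron, A., Birg\'e, L., and Massart, P. (1999).
Risk bounds for model selection via penalization.
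{\em Probab. Theory Related Fields}, 113(3):301--413.

\bibitem{BC}
Barron, A. and Cover, T. (1991).
Minimum complexity density estimation.
{\em IEEE Trans. Inform. Theory}, 37(4):1034--1054.

\bibitem{BeMo}
Belomestny, D. and Morozova, E. (2026).
Nonparametric inference for density-dependent McKean--Vlasov diffusions.
arXiv:2609.01166.

\bibitem{BM98}
Birg\'e, L. and Massart, P. (1998).
Minimum contrast estimators on sieves: exponential bounds and rates of convergence.
{\em Bernoulli}, 4(3):329--375.

\bibitem{castellan}
Castellan, G. (2003).
Density estimation via exponential model selection.
{\em IEEE Trans. Inform. Theory}, 49(8):2052--2060.

\bibitem{freedman}
Freedman, D. (1975).
On tail probabilities for martingales.
{\em Ann. Probab.}, 3(1):100--118.

\bibitem{GM}
Gr\"unwald, P. and Mehta, N. (2020).
Fast rates for general unbounded loss functions: from ERM to generalized Bayes.
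{\em J. Mach. Learn. Res.}, 21. arXiv:1605.00252.

\bibitem{huang}
Huang, H.-H. (2026).
Deep negative binomial autoregression for sparse spatio-temporal counts: estimation and predictive distribution bounds.
arXiv:2611.29207.

\bibitem{kaji}
Kaji, T. (2026).
The Hellinger bounds on the Kullback--Leibler divergence and the Bernstein norm.
arXiv:2601.17860.

\bibitem{lehericy}
Leh\'ericy, L. (2021).
Nonasymptotic control of the MLE for misspecified nonparametric hidden Markov models.
{\em Electron. J. Stat.}, 15(2):4916--4965.

\bibitem{massart}
Massart, P. (2007).
{\em Concentration Inequalities and Model Selection}. Springer.

\bibitem{vdG}
van de Geer, S. (1995).
Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes.
{\em Ann. Statist.}, 23(5):1779--1801.

\bibitem{vE}
van Erven, T., Gr\"unwald, P., Mehta, N., Reid, M., and Williamson, R. (2015).
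Fast rates in statistical and online learning.
{\em J. Mach. Learn. Res.}, 16:1793--1861.

\bibitem{WS}
Wong, W.~H. and Shen, X. (1995).
Probability inequalities for likelihood ratios and convergence rates of sieve MLEs.
{\em Ann. Statist.}, 23(2):339--362.

\bibitem{zhang06}
Zhang, T. (2006).
From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation.
{\em Ann. Statist.}, 34(5):2180--2210.

\bibitem{zhang23}
Zhang, T. (2023).
{\em Mathematical Analysis of Machine Learning Algorithms}. Cambridge University Press.

\end{thebibliography}

\appendix

\section{Proof of Theorems~\ref{th:b} and~\ref{th:u}}\label{app:th}

We treat the two theorems together by setting
\[
(b_m,\Lambda_m,q)=
\begin{cases}
\big(2\log(\varepsilon^{-1}),\ L_m,\ 0\big)&\text{under Assumptions~\ref{h1} and~\ref{h2},}\\[2pt]
\big(6B_m\log n,\ L_m\log n,\ n^{-1}\big)&\text{under Assumptions~\ref{h1b} and~\ref{h2b}.}
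\end{cases}
\]
In both cases $b_m\geq2$, and the condition on the penalty reads
\begin{equation}\label{eq:pen}
\pen(m)\geq\frac{2b_m}{\kappa n}(H_m+w_m),\qquad\text{where }H_m=D_m\log(1+2n\Lambda_mM_m).
\end{equation}
The assumptions are used only through the following two facts.

\emph{Tails.} Let $U^m_t=\sup_{\theta\in\Theta_m}|g^m_{\theta,t}|$. Almost surely, for all $t$ and $m$,
\begin{equation}\label{eq:tail}
P_t\big(e^{U^m_t/b_m}\one_{U^m_t>b_m}\big)\leq\frac1{2n}.
\end{equation}
Indeed, under Assumption~\ref{h1} the left-hand side vanishes. Under Assumption~\ref{h1b} it is at most
\[
\sum_{j\geq1}e^{j+1}P_t(U^m_t>jb_m)\leq\sum_{j\geq1}e^{j+1}n^{-6j}\leq2e^2n^{-6}\leq\frac1{2n},
\]
because $n^5\geq32>4e^2$. The points of $\Xcal$ where $p^\star_t$ vanishes or some $U^m_t$ is infinite form a $P_t$-null set, which we ignore.

\emph{Regularity.} Let $S_t$ be the predictable set of the points $\xi\in\Xcal$ such that
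\[
|g^m_{\delta,t}(\xi)-g^m_{\theta,t}(\xi)|\leq\Lambda_m\|\delta-\theta\|_m\qquad\text{for all }m\in\Mcal\text{ and }\delta,\theta\in\Theta_m .
\]
By Assumption~\ref{h2} or~\ref{h2b}, the event $\Omega_0=\{X_t\in S_t\text{ for all }t\in[n]\}$ has probability at least $1-q$.

The first lemma deals with one observation and one parameter. The second turns it into a uniform bound.

\begin{lemma}\label{lem:one}
Let $b\geq2$, $\kappa\in(0,1]$ and $\lambda=\pm\kappa/(2b)$. Let $Z$ be a real random variable such that $\Ebb e^{-Z}\leq1$ and $\Ebb[e^{|Z|/b}\one_{|Z|>b}]\leq r<+\infty$. Then
\[
\Ebb e^{\lambda Z}\leq\exp\big((\lambda+\kappa|\lambda|)\,\Ebb Z+r\big).
\]
\end{lemma}

\begin{proof}
See Section~\ref{app:one}.
\end{proof}

\begin{lemma}\label{lem:unif}
Let $\kappa\in(0,1]$ and $x\geq0$. With probability at least $1-q-6\Sigma e^{-x}$, for all $m\in\Mcal$ and $\theta\in\Theta_m$,
\[
\big|\Khat_n(p^m_\theta)-\Kbf_n(p^m_\theta)\big|\leq\kappa\,\Kbf_n(p^m_\theta)+\frac{2b_m}{\kappa n}(H_m+w_m+x).
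\]
\end{lemma}

\begin{proof}
See Section~\ref{app:unif}.
\end{proof}

By \eqref{eq:pen}, the last term in Lemma~\ref{lem:unif} is at most $\pen(m)+2b_mx/(\kappa n)$. On the event of the lemma, we apply it at $(\hat m,\hat\theta)$, then use \eqref{eq:basic}, then apply it at an arbitrary $(m,\theta)$:
\begin{align*}
(1-\kappa)\Kbf_n(\tilde p)
&\leq\Khat_n(\tilde p)+\pen(\hat m)+\frac{2b_{\hat m}x}{\kappa n}\\
&\leq\Khat_n(p^m_\theta)+\pen(m)+\frac{2b_{\hat m}x}{\kappa n}\\
&\leq(1+\kappa)\Kbf_n(p^m_\theta)+2\pen(m)+\frac{2(b_m+b_{\hat m})x}{\kappa n}.
\end{align*}
Taking the infimum over $\theta$ and $m$ proves both theorems. \qed

\section{Proof of Corollaries~\ref{cor:b}, \ref{cor:u} and~\ref{cor:orig}}\label{app:cor}

\paragraph{Corollaries~\ref{cor:b} and~\ref{cor:u}}
Let
\[
\Delta=(1-\kappa)\Kbf_n(\tilde p)-\inf_{m\in\Mcal}\Big((1+\kappa)\inf_{\theta\in\Theta_m}\Kbf_n(p^m_\theta)+2\pen(m)\Big)
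\]
and $c=4\sup_mb_m/(\kappa n)$. The theorems give $\Pbb(\Delta>u)\leq q+6\Sigma e^{-u/c}$ for all $u\geq0$. In the bounded case $q=0$, and integrating over $u\geq0$ gives $\Ebb\Delta\leq6\Sigma c$. In the unbounded case, $P_tU^m_t\leq B_m\sum_{j\geq0}e^{-j}\leq2B$, so that $\Delta\leq\Kbf_n(\tilde p)\leq2B$. Integrating over $[0,2B]$ gives $\Ebb\Delta\leq2B/n+6\Sigma c$. \qed

\paragraph{Corollary~\ref{cor:orig}}
Take $w_m=D_m$. In both cases $A_m\geq L_mM_m+1\geq2$, hence $\log(nA_m)\geq1$ and $\rho_nA_m\geq1$. Since $2\Lambda_m\leq nL_m$, we have $1+2n\Lambda_mM_m\leq n^2A_m$, and therefore
\[
H_m+w_m\leq3D_m\log(nA_m).
\]
Moreover,
\[
b_m\leq b_m\log(nA_m)\leq6R_m ,
\]
where in the unbounded case we use $A_m(\log n)^{3/2}\geq2(\log2)^{3/2}>1$. The right-hand side of \eqref{eq:pen} is thus at most $36R_mD_m/(\kappa n)$, so the theorems apply. Their residual term is at most $12(R_m+R_{\hat m})x/(\kappa n)$. Finally, $q\leq q_n$, and $6\Sigma\leq18\log(n)\Sigma'$ because $18(\log2)^2>6$. \qed

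\section{Proof of the lemmas}

\subsection{Proof of Lemma~\ref{lem:one}}\label{app:one}

The tail condition makes $Z$ integrable. Let $\phi(u)=e^u-1-u\geq0$. The function
\[
\psi(u)=\frac{\phi(u)}{u^2}=\int_0^1(1-s)e^{su}\,ds
\]
is increasing. For $|z|\leq b$, this gives $\psi(\lambda z)\leq\psi(1)\leq1$ and $\psi(-z)\geq\psi(-b)\geq(b-1)/b^2\geq1/(2b)$, so that
\[
\phi(\lambda z)\leq\lambda^2z^2\leq2b\lambda^2\phi(-z)=\kappa|\lambda|\,\phi(-z).
\]
For $|z|>b$, we use $\phi(\lambda z)\leq e^{|\lambda z|}\leq e^{|z|/b}$ instead. Since $\Ebb\phi(-Z)=\Ebb e^{-Z}-1+\Ebb Z\leq\Ebb Z$, we obtain
\[
\Ebb e^{\lambda Z}=1+\lambda\Ebb Z+\Ebb\phi(\lambda Z)\leq1+(\lambda+\kappa|\lambda|)\,\Ebb Z+r .
\]
The inequality $1+u\leq e^u$ concludes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:unif}}\label{app:unif}

Let $\Ncal_m$ be a maximal subset of $\Theta_m$ whose points are at mutual distances greater than $r_m=1/(n\Lambda_m)$. Every $\theta\in\Theta_m$ is within $r_m$ of a point of $\Ncal_m$. The balls of radius $r_m/2$ centered at these points are disjoint and lie in a ball of radius $M_m+r_m/2$. Comparing volumes gives $|\Ncal_m|\leq(1+2M_m/r_m)^{D_m}=e^{H_m}$.

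For $m\in\Mcal$, $\delta\in\Ncal_m$ and $\lambda=\pm\kappa/(2b_m)$, define
\[
f_t=e^{\lambda g^m_{\delta,t}}\one_{S_t}
\qquad\text{and}\qquad
W_{m,\delta,\lambda}=\prod_{t=1}^n\frac{f_t(X_t)}{P_tf_t}.
\]
Here $0/0=0$; almost surely, a denominator vanishes only if its numerator does. The factor of index $t$ is nonnegative and $\Fcal_t$-measurable, and its mean given $\Fcal_{t-1}$ is at most one. Hence $\Ebb W_{m,\delta,\lambda}\leq1$. By Markov's inequality and a union bound, with probability at least $1-2e\Sigma e^{-x}\geq1-6\Sigma e^{-x}$,
\begin{equation}\label{eq:markov}
\log W_{m,\delta,\lambda}\leq H_m+w_m+x-1\qquad\text{for all }m,\ \delta\text{ and }\lambda .
\end{equation}

The rest of the argument is deterministic. Suppose that $\Omega_0$, \eqref{eq:tail} and \eqref{eq:markov} hold. Let $\theta\in\Theta_m$, and choose $\delta\in\Ncal_m$ with $\|\delta-\theta\|_m\leq r_m$. By the definition of $S_t$,
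\begin{equation}\label{eq:sandwich}
e^{-|\lambda|/n}\,e^{\lambda g^m_{\theta,t}}\one_{S_t}\ \leq\ f_t\ \leq\ e^{|\lambda|/n}\,e^{\lambda g^m_{\theta,t}} .
\end{equation}
Since $X_t\in S_t$, the left inequality bounds the numerators:
\[
\log f_t(X_t)\geq\lambda g^m_{\theta,t}(X_t)-\frac{|\lambda|}{n}.
\]
For the denominators, we use the right inequality and then Lemma~\ref{lem:one}, applied to $Z=g^m_{\theta,t}$ under the probability $P_t$. Its hypotheses hold with $r=1/(2n)$, by \eqref{eq:tail} and because $P_te^{-g^m_{\theta,t}}\leq\int p^m_{\theta,t}\,d\mu=1$. Thus
\[
\log P_tf_t\leq(\lambda+\kappa|\lambda|)\,P_tg^m_{\theta,t}+\frac{|\lambda|}{n}+\frac1{2n}.
\]
Subtracting, summing over $t$ and using $|\lambda|\leq1/4$, we get
\[
\log W_{m,\delta,\lambda}\geq n\lambda\big(\Khat_n(p^m_\theta)-\Kbf_n(p^m_\theta)\big)-n\kappa|\lambda|\,\Kbf_n(p^m_\theta)-1 .
\]
Combine this with \eqref{eq:markov} for both signs of $\lambda$, and divide by $n|\lambda|=\kappa n/(2b_m)$. This is the inequality of the lemma. \qed

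\end{document}
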